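\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mdframed}
\newcommand{\Paragraph}[1]{\paragraph{\textsf{\textbf{#1}}}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\tracking}{\textsc{Tracking}}
\newcommand{\wtracking}{\textsc{WeightedTracking}}

\title{Catching Marathon Cheaters with Less Effort:
A Simpler Approximation Scheme for Tracking Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simpler Approximation Scheme for Tracking Paths}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{tracking paths} problem, one marks as few vertices of an
undirected graph as possible so that no two $s$-$t$ paths visit the same
sequence of marked vertices. Goodrich, Gupta, Khodabandeh and Matias proved
that, on $H$-minor-free graphs, a $(1+\epsilon)$-approximation can be found
in $2^{O(1/\epsilon^2)}n^{O(1)}$ time. We give a simpler proof of this
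theorem. Both the linear kernel and the cost of combining local solutions
follow from one counting lemma: two disjoint connected sets, each with at
most one marked vertex, are joined by at most five edges. We also derive
their $O(\lg \OPT)$ ratio for general graphs without using VC-dimension.
\end{abstract}

\section{Introduction}

A race organizer who installs timing mats at some street corners learns, for
each runner, which mats were crossed and in what order. How many mats are
needed before this record gives away every runner's route, shortcuts
included?

To state the question precisely, let $G=(V,E)$ be a graph with a start $s$
and a finish $t$. A set $T\subseteq V$, whose elements are called
\emph{trackers}, is a \emph{tracking set} if distinct $s$-$t$ paths always
visit distinct sequences of trackers.

\begin{mdframed}
\tracking$(G,s,t)$:\\
\textbf{Input:} A simple undirected graph $G$ with two distinct vertices
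$s$ and $t$.\\
\textbf{Output:} A tracking set of minimum size.
\end{mdframed}

We write $\OPT$ for this minimum. In \wtracking, vertices have nonnegative
weights and the total weight of $T$ is minimized.

\Paragraph{Related Work.}
Banik et al.~\cite{banik} showed that the decision problem is NP-complete
and has a polynomial kernel. Choudhary and Raman~\cite{cr} brought the kernel
down to quadratic size, and to linear size for planar graphs, where Eppstein
et al.~\cite{eglm} had given a $4$-approximation. Goodrich, Gupta,
Khodabandeh and Matias~\cite{ggkm} obtained a linear kernel and an efficient
polynomial-time approximation scheme (EPTAS) for $H$-minor-free graphs. For
general graphs they obtained the ratios $O(\lg\OPT)$ without weights and
$O(\lg n)$ with weights, which Bla\v{z}ej et al.~\cite{blazej} later improved
to $4$ and $6$. We know of no earlier proof of the EPTAS other than the one
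in~\cite{ggkm}.

\Paragraph{Our Contributions.}
We reprove the EPTAS, with the same running time
(Theorem~\ref{thm:eptas}). We keep the outline of~\cite{ggkm}, which builds
on Lipton and Tarjan~\cite{lt}: pass to a linear kernel, cut it into small
pieces, and solve each piece by brute force. The simplifications are these.
\begin{enumerate}
\item \textbf{One structural bound.} A count of cycles
(Lemmas~\ref{lem:cycles} and~\ref{lem:cells}) replaces the tree-sink lemma
of~\cite{cr}, its extension in~\cite{ggkm}, and the lemma on bipartite
minor-free graphs. It needs no induction and no case analysis on the
positions of $s$ and $t$.
\item \textbf{No repair step.} The algorithm of~\cite{ggkm} works with the
overlapping regions of a relaxed $r$-division, and adds specially chosen
neighbors of the boundary to its local solutions. Ours deletes a separator,
solves each component, and returns the union with the separator. Its
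feasibility follows from the definition of a tracking set.
\item \textbf{No VC-dimension.} As a by-product, the $O(\lg\OPT)$ ratio
follows by running the $O(\lg n)$-approximation on the kernel.
\end{enumerate}
We do not try to match the explicit kernel constants of~\cite{ggkm}, on which
none of the approximation results depend.

\Paragraph{Preliminaries.}
Paths have no repeated vertices and may consist of one vertex. A path
\emph{to} a subgraph meets it only in its last vertex. We assume that $G$ has
an $s$-$t$ path. Every superset of a tracking set is a tracking set. A
\emph{feedback vertex set} (FVS) is a set of vertices meeting every cycle.

The graph $H$ is fixed. Apart from Menger's theorem, the EPTAS uses three
published facts, each of which is also used in~\cite{ggkm}.
\begin{description}
\item[Sparsity \cite{mader}.] There is a constant $\sigma=\sigma(H)$ such
that a simple $H$-minor-free graph on $p$ vertices has at most $\sigma p$
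edges.
\item[Separators \cite{ast}.] Let $c=|V(H)|^{3/2}$. In an $H$-minor-free
graph on $p$ vertices, one can find in polynomial time at most $c\sqrt p$
vertices whose deletion leaves components with at most $2p/3$ vertices each.
\item[Verification \cite{banik}.] Given $G$, $s$, $t$ and $T$, one can decide
in polynomial time whether $T$ is a tracking set.
\end{description}

\section{Structural Properties}

\Paragraph{Reduction Rules.}
We apply the first rule below exhaustively, then the second, and call the
result \emph{reduced}. Rule~1 is from~\cite{banik}, and Rule~2 is a weaker
form of a rule from~\cite{eglm}.
\begin{description}
\item[Rule 1.] Delete a vertex that lies on no $s$-$t$ path.
\item[Rule 2.] If $u,v,w\notin\{s,t\}$ all have degree $2$ and $uvw$ is a
path, delete $v$ and add the edge $uw$.
\end{description}

\begin{lemma}\label{lem:rules}
The reduced graph is a minor of $G$, can be computed in polynomial time, and
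has every vertex on an $s$-$t$ path. It has the same optimum as $G$, and its
tracking sets are tracking sets of $G$.
\end{lemma}

\begin{proof}
Rule~1 leaves the $s$-$t$ paths unchanged. To test a vertex $v$, a flow
computation looks for paths from $v$ to $s$ and to $t$ that share only $v$.

In Rule~2, $u$ and $w$ are nonadjacent, as otherwise $u,v,w$ would form a
component without $s$. An $s$-$t$ path visits either none of $u,v,w$ or all
three consecutively. So the rule is an edge contraction that gives a
bijection between the old and new $s$-$t$ paths, and a set avoiding $v$ is a
tracking set of both graphs or of neither. It remains to remove $v$ from a
tracking set without enlarging it. If $v$ is the only tracker among $u,v,w$,
move it to $u$. Otherwise, replace the trackers among these three by $u$ and
$w$, which reveal where and in which direction a path traverses $uvw$. In
both cases the new sequence determines the old one. \qed
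\end{proof}

\Paragraph{Lower Bounds.}
For the rest of this section, every vertex of $G$ lies on an $s$-$t$ path and
$T$ is a tracking set. The first assertion of the next lemma, and the idea of
entering and leaving a subgraph along fixed paths, are from~\cite{banik}.

\begin{lemma}\label{lem:cycles}
$T$ is an FVS. Moreover, a $2$-connected subgraph with at most two trackers
has at most $\binom52$ cycles.
\end{lemma}

\begin{proof}
Let $B$ be a $2$-connected subgraph. No vertex $x$ meets all paths from
$\{s,t\}$ to $B$: any $v\in V(B)\setminus\{x\}$ splits some $s$-$t$ path into
two parts, one of which avoids $x$. By Menger's theorem, there are disjoint
paths from $s$ and $t$ to $B$, ending at $a$ and $b$, say. They extend every
$a$-$b$ path in $B$ to an $s$-$t$ path. Hence distinct $a$-$b$ paths in $B$
have distinct tracker sequences.

Now let $C$ be a cycle in $B$. As $B$ is $2$-connected, it contains disjoint
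paths from $a$ and $b$ to $C$. Joining them by either arc of $C$ gives two
$a$-$b$ paths whose edge sets have symmetric difference $E(C)$. Thus, if $B$
has $q$ paths from $a$ to $b$, it has at most $\binom q2$ cycles.

If $B$ were a cycle without trackers, we would have $q\le1$, which is
impossible. If the trackers of $B$ lie in $\{x,y\}$, then $q\le5$, since the
only possible sequences are $()$, $(x)$, $(y)$, $(x,y)$ and $(y,x)$. \qed
\end{proof}

\begin{definition}[Cell]
A \emph{cell} for $T$ is a vertex set that induces a connected subgraph and
contains at most one vertex of $T$. Given a family of pairwise disjoint
cells, a \emph{cross edge} is an edge whose ends lie in two different cells.
\end{definition}

\begin{lemma}\label{lem:cells}
At most five edges join any two disjoint cells. Hence $p$ disjoint cells have
at most $5\binom p2$ cross edges, and at most $5\sigma p$ if $G$ is
$H$-minor-free.
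\end{lemma}

\begin{proof}
Suppose that $d\ge2$ edges join the cells $A$ and $A'$. Any two of them,
together with a path in $A$ and a path in $A'$, form a cycle that uses none
of the other $d-2$. So all $d$ edges lie in one block of $G[A\cup A']$. This
block is $2$-connected, has at most two trackers, and has at least
$\binom d2$ cycles. By Lemma~\ref{lem:cycles}, $d\le5$.

For the last bound, contract each cell to a vertex and delete the vertices
outside the cells. By sparsity, at most $\sigma p$ pairs of cells are
adjacent. \qed
\end{proof}

\section{$H$-Minor-Free Graphs}

We use Lemma~\ref{lem:cells} twice. Cells grown around an optimal solution
bound the size of the kernel, and cells grown around a separator bound the
cost of cutting the kernel apart.

\Paragraph{Linear Kernel.}
As in~\cite{ggkm}, we bound the forest left by an optimal solution in terms
of the number of edges that leave it.

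\begin{lemma}\label{lem:kernel}
A reduced graph $G$ has at most $25(\OPT+2)^2$ vertices. If it is
$H$-minor-free, it has at most $(50\sigma+1)(\OPT+2)$ vertices.
\end{lemma}

\begin{proof}
Let $T$ be an optimal tracking set together with $s$ and $t$. Let
$W=V\setminus T$, and let $e$ be the number of edges between $W$ and $T$. By
Lemma~\ref{lem:cycles}, $G[W]$ is a forest. Each of its trees has at least
two neighbors in $T$, because some $s$-$t$ path enters and leaves it. Assign
each tree to a neighbor in $T$ to which it has the fewest edges. A tracker
together with its assigned trees is a cell, and at least half of the edges
leaving each tree are cross edges of these $|T|$ cells. So
Lemma~\ref{lem:cells} gives $e\le10\binom{|T|}2$, and $e\le10\sigma|T|$ in
the $H$-minor-free case. Both claims therefore follow once we show that
$|W|\le5e$.

Every vertex of $W$ has degree at least $2$ in $G$. As $G[W]$ is a forest,
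\[
  \sum_{v\in W}(\deg v-2)=e+2|E(G[W])|-2|W|\le e .
\]
Thus the set $W_3$ of vertices in $W$ of degree at least $3$ has size at most
$e$ and total degree at most $3e$. Since Rule~2 does not apply, every other
vertex of $W$ has a neighbor in $T\cup W_3$, so there are at most $e+3e$ of
them. \qed
\end{proof}

In particular, rejecting a reduced $H$-minor-free graph with more than
$(50\sigma+1)(k+2)$ vertices gives a linear kernel for deciding whether
$\OPT\le k$.

\Paragraph{EPTAS.}
We first recall the standard decomposition of Lipton and Tarjan~\cite{lt}.

\begin{lemma}\label{lem:separator}
Given an $H$-minor-free graph $G$ and an integer $r\ge1$, one can find in
polynomial time a set $X$ of at most $6c|V|/\sqrt r$ vertices such that every
component of $G-X$ has at most $r$ vertices.
\end{lemma}

\begin{proof}
While some component has $p>r$ vertices, move a separator of it into $X$ and
charge $c/\sqrt p$ to each of its $p$ vertices. The successive components in
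which a vertex is charged have more than $r$ vertices, and each is at most
$2/3$ the size of the previous one. So its total charge is at most
$(c/\sqrt r)\sum_{i\ge0}(2/3)^{i/2}<6c/\sqrt r$. \qed
\end{proof}

The algorithm is given below. We identify components with their vertex sets,
and after Step~1 we let $G=(V,E)$ denote the reduced graph.

\begin{mdframed}
\begin{enumerate}
\item Reduce the graph. If $\emptyset$ is a tracking set, return it.
\item Compute the set $X$ of Lemma~\ref{lem:separator} for
$r=\lceil(18c(10\sigma+1)(50\sigma+1)/\epsilon)^2\rceil$.
\item For each component $U$ of $G-X$, try all subsets to find a smallest
$S_U\subseteq U$ such that
  \begin{enumerate}
  \item[(a)] $S_U\cup(V\setminus U)$ is a tracking set of $G$, and
  \item[(b)] each component of $G[U\setminus S_U]$ has at most one neighbor
  in $X$.
  \end{enumerate}
\item Return $T=X\cup\bigcup_U S_U$.
\end{enumerate}
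\end{mdframed}

Step~3 always succeeds, because $U$ itself satisfies (a) and (b). The next two
lemmas show that condition (b) makes the components independent of one
another, and that it costs little.

\begin{lemma}\label{lem:feasible}
The set $T$ returned in Step~4 is a tracking set.
\end{lemma}

\begin{proof}
Suppose that distinct $s$-$t$ paths $P$ and $Q$ have the same tracker
sequence. Then they visit the same vertices $s=z_0,z_1,\dots,z_m=t$ of
$T\cup\{s,t\}$, in the same order. Let $P_i$ and $Q_i$ be their subpaths from
$z_{i-1}$ to $z_i$. The internal vertices of these subpaths avoid $T$, and in
particular $X$.

Say that $i$ \emph{belongs to} a component $U$ of $G-X$ if $z_{i-1}$ or $z_i$
lies in $U$. In that case, all internal vertices of $P_i$ and $Q_i$ lie in
$U\setminus S_U$. If $i$ belongs to no component, then $z_{i-1},z_i\in X$. By
(b), neither subpath can then have an internal vertex, so both are the edge
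$z_{i-1}z_i$.

As $P\ne Q$, some index $i$ with $P_i\ne Q_i$ therefore belongs to a component
$U$. Obtain $P'$ from $P$ by replacing $P_j$ with $Q_j$ for every $j$ that
belongs to $U$. The inserted subpaths all come from $Q$ and have their
internal vertices in $U$. The retained ones all come from $P$ and have no
internal vertex in $U$. So no vertex is repeated, and $P'$ is an $s$-$t$ path
different from $P$. Only vertices of $U\setminus S_U$ were removed or
inserted, so $P$ and $P'$ visit the same sequence of vertices of
$S_U\cup(V\setminus U)$. This contradicts~(a). \qed
\end{proof}

\begin{lemma}\label{lem:cost}
$|T|\le\OPT+(10\sigma+1)|X|$.
\end{lemma}

\begin{proof}
Let $T^*$ be an optimal tracking set, and let $G'=G-(T^*\setminus X)$. Run a
breadth-first search in $G'$ from all vertices of $X$ at once. It partitions
the vertices reachable from $X$ into $|X|$ trees, each containing one vertex
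of $X$. The vertex sets of these trees are cells for $T^*$. Let $Y$ consist
of the ends of their cross edges, so that $|Y|\le10\sigma|X|$ by
Lemma~\ref{lem:cells}.

We claim that, for each component $U$ of $G-X$, the set
$S=(T^*\cup Y)\cap U$ is a candidate in Step~3. Condition (a) holds because
$S\cup(V\setminus U)\supseteq T^*$. If (b) failed, two distinct vertices of
$X$ would be joined by a path with at least one internal vertex, and with all
internal vertices in $U\setminus S$. This path lies in $G'$, so each of its
vertices is in a cell. Its ends are in different cells, so it contains a
cross edge. At least one end of that edge is internal to the path, and hence
lies in $Y\cap U\subseteq S$, a contradiction.

Thus $|S_U|\le|(T^*\cup Y)\cap U|$. Summing over $U$ gives
$|T|\le|X|+|T^*|+|Y|$. \qed
\end{proof}

\begin{theorem}\label{thm:eptas}
Fix a graph $H$. Given $\epsilon>0$ and an $n$-vertex $H$-minor-free instance
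of \tracking, one can compute a tracking set of size at most
$(1+\epsilon)\OPT$ in $2^{O(1/\epsilon^2)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rules} and~\ref{lem:feasible}, the output is a tracking
set of the input graph. If the algorithm stops in Step~1, the output is
optimal. Otherwise $\OPT\ge1$, so $|V|\le3(50\sigma+1)\OPT$ by
Lemma~\ref{lem:kernel}. Lemmas~\ref{lem:separator} and~\ref{lem:cost} now give
\[
 |T|-\OPT\le(10\sigma+1)\frac{6c|V|}{\sqrt r}
 \le\frac{18c(10\sigma+1)(50\sigma+1)}{\sqrt r}\,\OPT\le\epsilon\,\OPT .
\]
Step~3 tries at most $2^r$ subsets for each of at most $n$ components. It
checks (a) by the verification algorithm and (b) by a graph search. The other
steps take polynomial time, and $r=\lceil O(1/\epsilon^2)\rceil$. \qed
\end{proof}

\section{General Graphs}

This section is not needed for Theorem~\ref{thm:eptas}. It recovers the other
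two ratios of~\cite{ggkm}, both of which are weaker than those
of~\cite{blazej}. The weighted algorithm below is that of~\cite{ggkm}, and
only the passage to $O(\lg\OPT)$ differs.

Call $V(C)\setminus\{a,b\}$ an \emph{obstacle} if $C$ is a cycle and there are
disjoint paths from $s$ and $t$ to $C$ whose last vertices are $a$ and $b$, in
either order. Given $C$, $a$ and $b$, a flow computation tests this. Banik et
al.~\cite{banik} proved that the tracking sets are exactly the sets that meet
every obstacle.

\begin{theorem}
In polynomial time, \wtracking{} can be approximated within a factor
$O(\lg n)$, and \tracking{} within a factor $O(\lg(\OPT+2))$.
\end{theorem}

\begin{proof}
Apply Rule~1 and compute an FVS $F$ of at most twice the minimum
weight~\cite{bbf}. By Lemma~\ref{lem:cycles}, $F$ weighs at most twice as much
as an optimal tracking set. An obstacle missed by $F$ comes from a cycle with
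one or two vertices in $F$. The rest of such a cycle consists of at most two
paths of the forest $G-F$, each determined by its ends. So these obstacles
can be listed in polynomial time, and there are $N=n^{O(1)}$ of them. If
$N=0$, return $F$. Otherwise, the greedy algorithm~\cite{chvatal} finds a set
$S$ meeting all of them, whose weight is within a factor $1+\ln N$ of the
lightest such set. Every tracking set meets them all, so $F\cup S$ is an
$O(\lg n)$-approximate tracking set.

In the unweighted case, run this algorithm on the reduced graph. By
Lemma~\ref{lem:kernel}, that graph has at most $25(\OPT+2)^2$ vertices, so the
ratio is $O(\lg(\OPT+2))$. By Lemma~\ref{lem:rules}, the solution and its
ratio carry over to the input graph. \qed
\end{proof}

\end{document}
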